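\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\real}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{An Elementary Proof of the Gap Dimension Bound \\ for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a countable, uniformly bounded family of measurable functions
having finite gap (fat-shattering) dimension at resolution $\gamma$.
Adams and Nobel proved that, under stationary ergodic sampling, the
limiting worst-case error of the sample averages over $\F$ is at most
$10\gamma$. We give a short, direct proof of their theorem, on an
arbitrary measurable space and with the optimal bound $2\gamma$. Earlier
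proofs extract a weak limit and use it to construct Boolean independent
functions. Here both steps are replaced by the maximization of a bounded
integer, followed by a routine exhaustion of the space.
\end{abstract}

\section{Introduction}

Let $\X$ be a measurable space, for instance a complete separable metric
space with its Borel sets. Let $\F$ be a non-empty countable family of
measurable functions $f : \X \to [-M,M]$, with $M$ finite. Given a
stationary ergodic process $\bX = X_1, X_2, \ldots$ in $\X$ with marginal
distribution $\mu$, consider the discrepancy
\[
\Gamma_m(\F : \bX) \ = \ \sup_{f \in \F}
\left| \frac{1}{m} \sum_{i=1}^m f(X_i) - \int f \, d\mu \right| .
\]
This quantity converges almost surely to a constant $\Gamma(\F : \bX)$,
called the \emph{asymptotic discrepancy} (Steele \cite{Steele}). Our
argument bounds the limit superior of $\Gamma_m$, and so does not depend
on the existence of the limit. The bound is expressed through the
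following notion, which comes from \cite{KS} and \cite{ABCH}.

\medskip\noindent
{\bf Definition:} For $\gamma > 0$, a finite set $D \subseteq \X$ is
\emph{$\gamma$-shattered} by $\F$ if one can find a level
$\alpha \in \real$ and functions $g_S \in \F$, one for each
$S \subseteq D$, with
\[
g_S > \alpha + \gamma \ \text{ on } S
\qquad \text{and} \qquad
g_S < \alpha - \gamma \ \text{ on } D \setminus S .
\]
The \emph{gap dimension} $\dim_\gamma(\F)$ is the supremum of the
cardinalities of the $\gamma$-shattered sets.

\medskip

The purpose of this paper is to give a simple proof of the next theorem.
It is the main result of Adams and Nobel \cite{ANgap}, who state it for
complete separable metric spaces and $\gamma \leq \eta/10$.

\begin{thm}
\label{Main}
Let $\F$ be a countable, uniformly bounded family of measurable functions
on $\X$, and let $\bX$ be a stationary ergodic process in $\X$. If
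$\Gamma(\F : \bX) > \eta > 0$, then $\dim_\gamma(\F) = \infty$ whenever
$0 < \gamma \leq \eta/2$.
\end{thm}

We prove the theorem in its contrapositive form.

\begin{cor}
\label{Contra}
With $\F$ and $\bX$ as above, $\dim_\gamma(\F) < \infty$ implies
$\Gamma(\F : \bX) \leq 2\gamma$. Hence $\Gamma(\F : \bX) = 0$ if the gap
dimension is finite at all positive resolutions.
\end{cor}

\paragraph{Sharpness and Countability}
The constant $2$ cannot be reduced. Let $\bX$ be i.i.d.\ uniform on
$[0,1]$, and let $\F$ consist of the functions $2\gamma I_C$, with $C$ a
finite union of intervals having rational endpoints. No point is
$\gamma$-shattered, so $\dim_\gamma(\F) = 0$. Yet every finite sample
lies in such sets $C$ of arbitrarily small measure, so
$\Gamma(\F : \bX) = 2\gamma$.

Countability of $\F$ is used once, in Section \ref{PfMain}, to take a
union of null sets. An example in \cite{ANgap} shows that it cannot
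simply be omitted. As passing to a sub-family does not increase the gap
dimension, Corollary \ref{Contra} also covers the countably approximable
families considered there.

\subsection{Related Work}

Adams and Nobel first treated Vapnik--Chervonenkis classes of sets
\cite{ANvc}, and then families of functions \cite{ANgap}. The proof in
\cite{ANgap} transfers the problem to the unit interval, builds a
sequence of sets from successive weak limits, and passes from these to a
binary tree, a homogeneous subtree, and finally a shattered set. For
classes of sets, shorter arguments based on weak limits in $L_2$ were
given by Adams and Nobel \cite{ANapprox} and by Kwapie\'n \cite{Kwapien}.

The simplest earlier proof of Theorem \ref{Main} known to us is that of
van Handel \cite[Theorem 1.6]{vH}. He shows that finite gap dimension
implies finite bracketing numbers. Together with the Blum--DeHardt
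argument, his result already gives the constant $2$ on any measurable
space, so our contribution is the proof and not the statement. Assuming
that the bracketing numbers are infinite, he forms a net of boundary sets
indexed by all finite partitions, and extracts a subnet that converges
weakly in $L_2$. He shows that $\F$ is ``weakly dense'' over the support
of the limit, deduces that $\F$ contains a Boolean independent sequence,
and converts this sequence into shattered sets by the duality lemma of
Assouad \cite{Assouad}. That route has the merit of working under a
weaker hypothesis, the absence of an infinite Boolean independent
sequence. By using the finite value of the dimension, the proof below
does without nets, weak compactness, Boolean independence and duality.

Several of our ingredients are borrowed. The plan of deriving uniform
convergence from one partition that approximates the whole family appears
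in \cite{GS} and \cite{ANapprox}. The finite grid of levels and the
removal of null sets are used as in \cite{vH} and \cite{ANapprox}.
Cutting several sets at once according to where a function is large or
small is a device of Rosenthal \cite{Ros} and of Bourgain, Fremlin and
Talagrand \cite{BFT}, and exhaustion is a standard technique of measure
theory. What appears to be new is Proposition \ref{Split}, and the
observation that exhaustion is all that one needs to add to it.

For i.i.d.\ samples, uniform convergence at the optimal scale is known
with explicit sample sizes; see Aiyer \emph{et al.}\ \cite{AMMSW} and
Alon \emph{et al.}\ \cite{AHMW}. No results from the i.i.d.\ theory are
used here.

\subsection{Overview}

Section \ref{Pre} fixes terminology. Section \ref{Outline} states two
propositions, which are proved in Sections \ref{PfSplit} and
\ref{PfPart}. The process $\bX$ enters only in Section \ref{PfMain},
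where the ergodic theorem is applied to the cells of a partition. The
logical order is
\[
\text{Theorem \ref{Main}} \ \Leftarrow \
\text{Proposition \ref{Part}} \ \Leftarrow \
\text{Proposition \ref{Split}} .
\]

\section{Preliminaries}
\label{Pre}

From now on $\gamma > 0$ is fixed and $d = \dim_\gamma(\F)$ is finite.
All subsets of $\X$ whose measure is mentioned are understood to be
measurable, and $[N] = \{1,\ldots,N\}$.

\medskip\noindent
{\bf Definition:} Let $f \in \F$ and $\mu(B) > 0$. Write $f_*(B)$ and
$f^*(B)$ for the $\mu$-essential infimum and supremum of $f$ on $B$, and
let $\osc(f : B) = f^*(B) - f_*(B)$. We say that $f$ \emph{splits $B$ at
level $\alpha$} if
\[
\mu(B \cap \{ f < \alpha - \gamma \}) > 0
\qquad \text{and} \qquad
\mu(B \cap \{ f > \alpha + \gamma \}) > 0 ,
\]
that is, if $f_*(B) + \gamma < \alpha < f^*(B) - \gamma$.

\medskip

An \emph{atom} is a set of positive measure that is not a disjoint union
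of two sets of positive measure. A measurable function is almost
everywhere constant on an atom. We also use the classical theorem of
Sierpi\'nski \cite{Sier}: a set $A$ containing no atom has a subset of
measure $t$ for every $t \in [0,\mu(A)]$.

\section{Outline of the Proof of Theorem \ref{Main}}
\label{Outline}

The first proposition is the only place where shattering is used. Its
point is that the bound $d$ does not depend on $N$.

\begin{prop}
\label{Split}
Suppose that $A$ has positive measure and contains no atom. For every
finite set $\Lambda \subseteq \real$ and every $N \geq 1$, there are
disjoint sets $B_1,\ldots,B_N \subseteq A$ of equal positive measure such
that each $f \in \F$ splits at most $d$ of them at each level
$\alpha \in \Lambda$.
\end{prop}

When $N$ is large and $\Lambda$ is a fine grid, no function in $\F$ can
oscillate by much more than $2\gamma$ on average over these sets. Filling
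the space with such groups of sets gives the second proposition.

\begin{prop}
\label{Part}
For every $\epsilon > 0$ there is a countable family $\pi$ of disjoint
sets of positive measure, whose union has measure one, such that
\[
\sum_{B \in \pi} \mu(B) \osc(f : B) \ \leq \ 2\gamma + 2\epsilon
\qquad \text{for every } f \in \F .
\]
\end{prop}

\section{Proof of Proposition \ref{Split}}
\label{PfSplit}

By a \emph{selection} we mean a sequence $(B_1,\ldots,B_N)$ of disjoint
subsets of $A$ of positive measure. Selections exist because $A$ contains
no atom. A \emph{pattern} is a triple $(\alpha,S,T)$ with
$\alpha \in \Lambda$ and $S,T \subseteq [N]$. A selection \emph{realizes}
this pattern if some $g \in \F$ satisfies
\[
g > \alpha + \gamma \ \text{ everywhere on } \bigcup_{i \in S} B_i
\qquad \text{and} \qquad
g < \alpha - \gamma \ \text{ everywhere on } \bigcup_{i \in T} B_i .
\]
There are finitely many patterns, so we may choose a selection
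$(B_1,\ldots,B_N)$ that realizes as many as possible. Any selection with
$B_i' \subseteq B_i$ for all $i$ realizes each of these patterns as well.
By maximality, it realizes no others.

Fix $f \in \F$ and $\alpha \in \Lambda$, and let $I$ be the set of
indices $i$ such that $f$ splits $B_i$ at level $\alpha$. Given
$S \subseteq I$, put
\[
B_i' \ = \
\begin{cases}
B_i \cap \{ f > \alpha + \gamma \} & \text{if } i \in S, \\
B_i \cap \{ f < \alpha - \gamma \} & \text{if } i \in I \setminus S, \\
B_i & \text{if } i \notin I .
\end{cases}
\]
These sets have positive measure, so they form a selection, and $f$ shows
that this selection realizes $(\alpha, S, I \setminus S)$. Therefore
$(B_1,\ldots,B_N)$ realizes $(\alpha, S, I \setminus S)$ too. As this
holds for every $S \subseteq I$, any choice of points $x_i \in B_i$,
$i \in I$, is a $\gamma$-shattered set of cardinality $|I|$. Thus
$|I| \leq d$.

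Finally, use Sierpi\'nski's theorem to replace each $B_i$ by a subset of
measure $\min_j \mu(B_j)$. A function that splits a subset of $B_i$ also
splits $B_i$ at the same level, so the bound is preserved. \qed

\section{Proof of Proposition \ref{Part}}
\label{PfPart}

Call a non-empty finite family $\D$ of disjoint sets of positive measure
\emph{good} if
\begin{equation}
\label{good}
\sum_{B \in \D} \mu(B) \osc(f : B)
\ \leq \ (2\gamma + 2\epsilon) \sum_{B \in \D} \mu(B)
\qquad \text{for every } f \in \F .
\end{equation}
We claim that every set $A$ of positive measure contains the union of a
good family. If $A$ contains an atom, that atom alone forms a good
family. Otherwise, let $\Lambda$ consist of the integer multiples of
$\epsilon$ in $[-M,M]$, take an integer $N > 2Md|\Lambda|/\epsilon$, and
let $B_1,\ldots,B_N$ be given by Proposition \ref{Split}. If
$\osc(f : B_i) > 2\gamma + \epsilon$, then
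$(f_*(B_i) + \gamma, \, f^*(B_i) - \gamma)$ is a subinterval of $[-M,M]$
of length greater than $\epsilon$, so $f$ splits $B_i$ at some level in
$\Lambda$. For each $f$ this happens for at most $d|\Lambda|$ indices
$i$. Since no oscillation exceeds $2M$,
\[
\frac{1}{N} \sum_{i=1}^N \osc(f : B_i)
\ \leq \ 2\gamma + \epsilon + \frac{2Md|\Lambda|}{N}
\ \leq \ 2\gamma + 2\epsilon .
\]
The sets $B_i$ have equal measure, so this is (\ref{good}), and the claim
is proved.

By Zorn's lemma there is a maximal collection of good families with
pairwise disjoint unions. It is countable, because each union has
positive measure. Let $\pi$ consist of all the sets in these families.
The complement of $\bigcup \pi$ is null, for otherwise the claim would
allow us to enlarge the collection. Summing (\ref{good}) over the
collection completes the proof. \qed

\section{Proof of Theorem \ref{Main}}
\label{PfMain}

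Fix $\epsilon > 0$ and let $\pi$ be as in Proposition \ref{Part}. Write
$\mu_m(B) = m^{-1} \sum_{i=1}^m I_B(X_i)$. As $\F$ and $\pi$ are
countable and each $X_i$ has distribution $\mu$, with probability one the
following statements hold simultaneously:
\begin{enumerate}
\item[(a)] every $X_i$ lies in some $B \in \pi$, and for this $B$ we have
$f_*(B) \leq f(X_i) \leq f^*(B)$ for all $f \in \F$;
\item[(b)] $\mu_m(B) \to \mu(B)$ for every $B \in \pi$ (by the ergodic
theorem).
\end{enumerate}
Fix such an outcome, an integer $m$, and a function $f \in \F$. For
$B \in \pi$ let $v_B = \mu(B)^{-1} \int_B f \, d\mu$. Let $u_B$ be the
average of $f(X_i)$ over those $i \leq m$ with $X_i \in B$, and set
$u_B = v_B$ if there are none. By (a), both numbers lie in
$[f_*(B), f^*(B)]$, and
\begin{align*}
\left| \frac{1}{m} \sum_{i=1}^m f(X_i) - \int f \, d\mu \right|
& = \left| \sum_{B \in \pi} \mu(B) (u_B - v_B)
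   + \sum_{B \in \pi} (\mu_m(B) - \mu(B)) \, u_B \right| \\
& \leq 2\gamma + 2\epsilon + M \sum_{B \in \pi} |\mu_m(B) - \mu(B)| .
\end{align*}
The last sum does not involve $f$. Because $\mu_m$ and $\mu$ both give
mass one to $\bigcup \pi$, it equals
$2 \sum_{B \in \pi} (\mu(B) - \mu_m(B))^+$, which tends to zero by (b)
and dominated convergence. Hence
$\limsup_m \Gamma_m(\F : \bX) \leq 2\gamma + 2\epsilon$ almost surely.
Letting $\epsilon \to 0$ along a sequence proves Corollary \ref{Contra}.
In particular, a finite gap dimension at a resolution
$\gamma \leq \eta/2$ forces $\Gamma(\F : \bX) \leq \eta$, which is
Theorem \ref{Main}. \qed

\end{document}
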